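\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\cH{\mathcal H}\def\cX{\mathcal X}\def\cY{\mathcal Y}\def\cT{\mathcal T}\def\cC{\mathcal C}
\def\K{\mathbb K}\def\F{\mathbb F}\def\Nor{\mathrm N}
\def\Aut{\mathrm{Aut}}\def\PGU{\mathrm{PGU}}\def\PGL{\mathrm{PGL}}

\begin{document}
\title[Automorphisms of the Galois subcovers of the GGS curve]{On the automorphism groups of the Galois subcovers of the GGS curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The GGS maximal curve $\cC_n$ is a cyclic cover of the Hermitian curve $\cH_q$. For $n\ge5$ we compute the full automorphism group of every quotient of $\cC_n$ that has genus at least two and whose quotient map does not factor through $\cH_q$. The group is a normalizer quotient, apart from an explicit list of exceptions whose groups are also determined. This extends results of Montanucci, Tizziotti and Zini on two families of such quotients, and settles the case they left open.
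\end{abstract}
\maketitle

{\bf Keywords:} maximal curve, GGS curve, quotient curve, automorphism group.

{\bf MSC 2020:} 14H37, 11G20

\section{Introduction}

A curve of genus $g$ over $\F_{q^2}$ is maximal when it has $q^2+1+2gq$ rational points, as many as the Hasse--Weil bound allows. The basic example is the Hermitian curve
$$\cH_q:\ y^{q+1}=x^q+x,$$
on which $\PGU(3,q)$ acts. Maximality descends to subcovers, so quotients of maximal curves supply many further examples. Their automorphism groups are a standard tool for telling them apart.

Giulietti and Korchm\'aros \cite{GK} found the first maximal curves not covered by the Hermitian curve over the same field. Garcia, G\"uneri and Stichtenoth \cite{GGS} generalized their construction. Let $q$ be a power of a prime $p$, let $n\ge3$ be odd, and let $d$ divide the odd number $m=(q^n+1)/(q+1)$. The curve
$$\cY_d:\quad y^{q+1}=x^q+x,\qquad z^d=y^{q^2}-y$$
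is $\F_{q^{2n}}$-maximal, and $\cC_n=\cY_m$ is the GGS curve. Its automorphism group was found in \cite{GOS,GMP}, and the genera of its Galois subcovers were studied in \cite{ABB}.

Tafazolian, Teher\'an-Herrera and Torres \cite{TTT} introduced the subcovers $\cY_{n,s}=\cY_{m/s}$ and certain quotients $\cX_{a,b,n,s}$ of them by groups of order $p^b$, where $q=p^a$ and $b\mid a$. Montanucci, Tizziotti and Zini \cite{MTZ} computed $\Aut(\cY_{n,s})$. They also computed $\Aut(\cX_{a,b,n,s})$ when $b<a$ or $q^2\nmid m/s-1$. Analogous subcovers of the Beelen--Montanucci curve are treated in \cite{BDMZ}.

Here we take the quotient by an arbitrary subgroup. The group $B=S\rtimes C$ acts on $\cY_d$, where
\begin{align*}
S&=\{(x,y,z)\mapsto(x+b^qy+c,\,y+b,\,z): b,c\in\F_{q^2},\ c^q+c=b^{q+1}\},\\
C&=\{(x,y,z)\mapsto(\lambda^{d(q+1)}x,\,\lambda^dy,\,\lambda z):\lambda^{d(q^2-1)}=1\}.
\end{align*}
Let $Z$ be the center of $S$, given by $b=0$, and let $K\le C$ be the subgroup of order $d$. For $n\ge5$ and $d=m$ we have $\Aut(\cC_n)=B$. After factoring out the intersection with $K$ and conjugating, every Galois subcover of $\cC_n$ therefore takes the form
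$$\cX=\cY_d/H,\qquad H=U\rtimes T,\quad U\le S,\quad T\le C,\quad T\cap K=1,$$
for some $d\mid m$. Let $V\subseteq\F_{q^2}$ be the group of those $b$ that occur in $U$, and let $\Lambda$ be its orthogonal complement for the absolute trace form. Put
$$e=|T|,\qquad Q=|\Lambda|,\qquad N=(Q-1)/e.$$
All automorphism groups are taken over $\K=\overline{\F}_p$.

\begin{theorem}\label{main}
Let $d>1$ and let $\cX=\cY_d/H$ have genus at least $2$. Then
$$\Aut(\cX)=\Nor_{\Aut(\cY_d)}(H)/H$$
if and only if none of the following holds.
\begin{itemize}
\item[(a)] $Z\le H$, $\Lambda$ is a scalar multiple of $\F_Q$, and one of these conditions is met:
\begin{itemize}
\item $d\mid Q+1$;
\item $N=1$ and $d\mid Q^2-Q+1$;
\item $e>1$, $N+1$ is $2$ or a power of $p$, and $d$ divides $e-1$ or $Q+e$.
\end{itemize}
\item[(b)] $Z\le H$, $e=1$, $p=2$, $\bar q=d-1$ is a power of $2$, and $\Lambda$ lies in a scalar multiple of $\F_{\bar q}$.
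\item[(c)] $U=1$ and $(q,e,d)=(2,3,11)$ or $(3,8,7)$.
\end{itemize}
In case {\rm(a)}, $\cX$ is the curve of Theorem \ref{tri} with $je\equiv1\pmod d$. In case {\rm(b)}, $\cX\cong\cH_{\bar q}/E$ and $\Aut(\cX)\cong\Nor_{\PGU(3,\bar q)}(E)/E$, where $E$ has index $Q$ in the center of a Sylow $2$-subgroup. In case {\rm(c)}, $\Aut(\cX)$ is $C_{11}\times\mathrm{Sym}_3$ and $C_{28}$, respectively.
\end{theorem}

\begin{theorem}\label{tri}
Let $d\ge3$ be any odd integer, let $N\ge1$ with $p\nmid dN$, and let $j$ and $j'=-j-N$ be units modulo $d$. Suppose that
$$\cT:\ v^d=t^j(t^N-1)$$
has genus at least $2$ and $p$-rank zero. If $N=1$ and $j\equiv j'$, replace $j$ by $1$, which gives an isomorphic curve. The group $K=\mathrm{Gal}(\K(\cT)/\K(t))$ fails to be normal in $G=\Aut(\cT)$ exactly in the following cases.
\begin{itemize}
\item[(i)] $p=2$, $N+1$ is a power of $2$, $d=(N+1)^k+1$, and $j\equiv1$ or $j'\equiv1$. Then $G\cong\PGU(3,N+1)$ if $k=1$, and $|G|=dN(N+1)^{2k+1}$ if $k>1$.
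\item[(ii)] $N=2$, $j\equiv j'$, and $2d-1$ is a power of $p$. Then $\cT$ is hyperelliptic and $G/C_2\cong\PGL(2,2d-1)$.
\item[(iii)] $N=1$, $d=\bar q^2-\bar q+1$ and $\{j,j'\}\equiv\{\bar q-1,-\bar q\}$ for a power $\bar q$ of $p$. Then $G\cong\PGU(3,\bar q)$.
\item[(iv)] $N=1$, $d=7$, $p\ne3$ and $\{j,j'\}\equiv\{2,4\}$. Then $G\cong\mathrm{PSL}(2,7)$.
\end{itemize}
Otherwise $G/K$ is given by the first applicable row of this table.
\begin{center}\rm
\begin{tabular}{cll}
1&$N+1$ a power of $p$, and $j\equiv j'\equiv1$&$\PGL(2,N+1)$\\
2&$N+1$ is $2$ or a power of $p$, and $j\equiv1$ or $j'\equiv1$&$\mathrm{AGL}(1,N+1)$\\
3&$N=4$, $d=3$&$\mathrm{Sym}_4$\\
4&$N=2$, $j\equiv j'$&dihedral of order $8$\\
5&$N\ge3$, $j\equiv j'$&dihedral of order $2N$\\
6&$N=1$, $j^2+j+1\equiv0$&$C_3$\\
7&all other cases&$C_N$
\end{tabular}
\end{center}
\end{theorem}

In particular, the hypothesis of \cite[Theorem 1.2]{MTZ} can be dropped. The case it excludes does occur, for instance for $q=3$, $n=9$ and $m/s=19$.

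\begin{corollary}\label{cor}
For all $b\mid a$ and all proper divisors $s$ of $m$,
$$\Aut(\cX_{a,b,n,s})\cong(S/E)\rtimes C_{(q+1)(p^b-1)m/s},$$
where $E\le Z$ is a one-dimensional $\F_{p^b}$-subspace.
\end{corollary}

Two cases are not treated. The first is $d=1$, that is, the quotients of $\cH_q$ itself; see \cite{BBTZ} for some of these. The second is that of subgroups of $\Aut(\cC_3)$ not conjugate into $B$. Theorem \ref{tri} overlaps with earlier work: see \cite{St,BMZ} for the curves $v^d=t^{p^k}-t$, \cite{AS} for $N\le2$ and $d$ prime, and \cite{BMNQ} for maximal curves with $N=2$.

As in \cite{MTZ}, we study whether $K$ is normal. For general $H$, however, the normalizer quotient can be as small as $K$, so results on large automorphism groups are not available. We instead compare the Hurwitz formulas for $\Aut(\cX)$ and for the normalizer of $K$. That normalizer is computed with a logarithmic differential on $\cH_q/H$.

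Section 2 collects the background and describes the quotient curves. Section 3 contains the proofs.

\section{Preliminary results}

\subsection{Automorphism groups of algebraic curves}\label{prel}

Curves are projective, nonsingular and irreducible over $\K$. We write $\mu_k$ for the group of $k$-th roots of unity. The following facts can be found in \cite[Chapter 11]{HKT} and \cite[Chapter IV]{Se}.

Let a finite group $G$ act faithfully on a curve $\cX$ of genus $g$. The stabilizer of a point is $G_P=S_P\rtimes C_P$, with $S_P$ a $p$-group and $C_P$ cyclic of order prime to $p$. Every $p'$-subgroup of $G_P$ is conjugate to a subgroup of $C_P$. For a local parameter $\pi$ and $1\neq\alpha\in S_P$, put $\iota(\alpha)=v_P(\alpha^*\pi-\pi)-1\ge1$, and let $J_P=\sum_\alpha\iota(\alpha)$.

The group $C_P$ acts on the $i$-th quotient of the ramification filtration through the $i$-th power of a faithful character. Hence $|C_P|\le J_P$ if $S_P\ne1$. Also, $\iota(\alpha)$ is divisible by the order of any $p'$-subgroup of $G_P$ that centralizes $\alpha$. The Hurwitz formula reads
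\begin{equation}\label{RH}
\frac{2g-2}{|G|}=2g(\cX/G)-2+\sum_P\delta_P,\qquad \delta_P=1+\frac{J_P-1}{|G_P|},
\end{equation}
where $P$ runs over representatives of the short orbits.

Maximal curves and their quotients have $p$-rank zero. On a curve of $p$-rank zero, a nontrivial $p$-group fixes one point and is semiregular elsewhere \cite[Lemma 11.129]{HKT}. Thus
\begin{equation}\label{RHp}
2g=2|S_P|\,g(\cX/S_P)+J_P-|S_P|+1.
\end{equation}

\subsection{Additive polynomials}\label{add}

Let $A$ be a separable additive polynomial of degree $Q>1$, and write $\wp(f)=f^p-f$. Put $\Lambda(A)=\{\lambda\in\K:\lambda A(t)\in\wp(\K(t))\}$. A nonzero linear form $\ker A\to\F_p$ is given by an additive polynomial $L$ of degree $Q/p$, and $\wp(L)$ is a scalar multiple of $A$. So $|\Lambda(A)|=Q$, and $\K(t)/\K(A(t))$ is the Artin--Schreier extension defined by the classes $\lambda A(t)$ with $\lambda\in\Lambda(A)$.

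It follows that $A_1=A\circ f$ for some additive $f$ if and only if $\Lambda(A)\subseteq\Lambda(A_1)$. Since $\Lambda(t^Q-t)=\F_Q$, the polynomial $A$ is a binomial if and only if $\Lambda(A)$ is a scalar multiple of $\F_Q$.

\begin{theorem}[{\cite{St}; see \cite[Lemma 2.3]{BMZ}}]\label{St}
Let $p\nmid c$ and let $z^c=A(t)$ have genus at least $2$. Its automorphism group fixes the pole of $t$, unless $c\mid Q+1$ and the curve is isomorphic to $z^c=t^Q+t$. In that case the group is $\PGU(3,Q)$ if $c=Q+1$. If $c<Q+1$, it has a normal subgroup $C_c$ with quotient $\PGL(2,Q)$.
\end{theorem}

\begin{lemma}\label{aff}
Let $A(\eta)=\eta\tilde A(\eta^e)$ with $\deg\tilde A=N\geq2$, and let $\Pi(t)=t\tilde A(t)$.
\begin{enumerate}
\item If $e>1$ and an affine map not fixing $0$ permutes the roots of $\Pi$, then $A$ is a binomial.
\item If the roots of $\Pi$ form a set $\{t_0\}\cup(t_0+c\mu_N)$, then $A$ is a binomial.
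\item Let $k\geq2$ be prime to $p$. If an affine map not fixing $0$ permutes $\{0\}\cup\mu_k$, then $k+1$ is a power of $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that the second highest exponent of $A$ is $Q'>1$. Both $Q$ and $Q'$ are $1$ modulo $e$, so the two highest exponents of $\Pi$ differ by $(Q-Q')/e\ge Q'>e$. The $p$-part $b$ of $N+1=(Q+e-1)/e$ is that of $e-1$, so $b<e$. Thus $t^{N+1-b}$ does not occur in $\Pi(t)$. It does occur in $\Pi(\alpha t+\beta)$ for $\alpha\beta\ne0$, because $p\nmid\binom{N+1}{b}$. This is a contradiction.

(2) This is clear if $t_0=0$. If $e=1$, translate by the root $t_0$. Otherwise apply (1) to a rotation about $t_0$.

(3) Comparing coefficients in $t^{k+1}-t$ gives $p\mid\binom{k+1}{i}$ for $2\le i\le k$. By symmetry this also holds for $i=1$.
\end{proof}

\subsection{The curves $\cY_d$ and their quotients}\label{quot}

The group $\bar B=B/K$ is the stabilizer in $\PGU(3,q)$ of the point at infinity $P_\infty$. It is semiregular outside $\cH_q(\F_{q^2})$.

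\begin{theorem}[{\cite[Theorem 1.1 and its proof]{MTZ}}]\label{Y}
Let $d>1$. Then $K$ is normal in $\Aut(\cY_d)$. The quotient is $\PGU(3,q)$ if $d\mid q^2-q+1$, a condition that forces $3\mid n$. Otherwise it is $\bar B$.
\end{theorem}

So the normalizer in Theorem \ref{main} is $\Nor_B(H)$, unless $U=1$ and $d\mid q^2-q+1$.

\begin{remark}\label{rem}\rm
(1) Consider a $\K$-automorphism of the algebraic closure of $\K(y)$ with $y\mapsto\alpha y+\beta$ and $\alpha,\beta\in\F_{q^2}$. It restricts to an element of $\bar B$, because it agrees with such an element on $\K(y)$ and $\K(x,y)/\K(y)$ is Galois with group $Z$.

(2) Let $h>1$. If $c>1$ divides $h^2-1$ and $c\equiv1\pmod h$, then $c=h+1$. Indeed, the cofactor is $-1$ modulo $h$, hence at least $h-1$.
\end{remark}

Let $H=U\rtimes T$ be any subgroup of $\bar B$, with $T$ diagonal, and let $\bar\cX=\cH_q/H$ have genus $\bar g$. Define $V,\Lambda,Q,e,N$ as in the introduction, and put
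$$r=[Z:U\cap Z],\qquad e_1=\gcd(e,q+1),\qquad e_2=e/e_1,\qquad\rho=(r-1)/e_2.$$
Let $\eta=\prod_{b\in V}(y-b)$ and $t=\eta^e$. Since $V$ is stable under $\mu_e$,
$$\zeta:=y^{q^2}-y=A(\eta)=\eta\tilde A(t),$$
with $A$ monic additive of degree $Q$. The identity $\lambda\zeta=\wp(\mathrm{Tr}(\lambda y))$ for $\lambda\in\F_{q^2}$ shows that $\Lambda(A)=\Lambda$. The fixed field of $HZ$ is $\K(t)$, so $t$ has pole divisor $rP_\infty$ on $\bar\cX$.

Let $\Omega\subset\bar\cX$ be the image of $\cH_q(\F_{q^2})$. It is the support of the divisor of
$$\phi=\zeta^e=t^Q\Psi^e,\qquad\text{where }\Psi=\tilde A(t)/t^N.$$
Call $w(P)=v_P(\phi)$ the \emph{weight} of $P$. For $P\in\Omega\setminus\{P_\infty\}$, the ramification index of $\cH_q\to\bar\cX$ over $P$ is $e/w(P)$.

On $\cH_q/U$ there are $r$ points over each root of $A$. Over $\eta=0$, the group $T$ fixes one point and has orbits of length $e_2$ on the others. Over the remaining roots it is semiregular. Hence $\Omega$ splits as follows.
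\begin{center}
\begin{tabular}{l|cccc}
&$P_\infty$&$P_0$&$\Omega_1$&$\Omega_2$\\\hline
number of points&$1$&$1$&$\rho$&$rN$\\
weight&$-Qr$&$1$&$e_2$&$e$
\end{tabular}
\end{center}
Identifying finite sets with reduced divisors, we have $(t)_0=P_0+e_2\Omega_1$.

If $r=1$, then $\bar\cX$ is the $t$-line. Suppose $r>1$, and put $h=Q/q\le q$ and $\nu=(h+1)/e_1$. On $\cH_q$ we have $\iota=q+1$ on $Z\setminus\{1\}$ and $\iota=1$ on $S\setminus Z$. So \eqref{RHp} gives $2g(\cH_q/U)=h(r-1)$; compare \cite{GSX}. Thus $h$ is an integer, and it is even if $p=2$. In particular $ph\ge h+2$. Since $e$ divides $|V|-1$, we have $h\equiv q\pmod e$. Hence $e_1=\gcd(e,h+1)$ and $e_2\mid h-1$. The Hurwitz formula for $T$ now gives
\begin{equation}\label{genus}
2\bar g=(\nu-1)\rho,\qquad e\nu\rho=(h+1)(r-1)<r(qh-1)=erN.
\end{equation}

For any $r$, the map $\phi$ is unramified outside $\Omega$. So $\omega=d\phi/\phi$ has residue $w(P)\ne0$ at each $P\in\Omega\setminus\{P_\infty\}$, and
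\begin{equation}\label{omega}
(\omega)=\ell P_\infty-\Omega,\qquad \ell=2\bar g-2+|\Omega|.
\end{equation}
If $r=1$ then $\ell=N$. If $r>1$ then
\begin{equation}\label{ell}
\ell=\nu\rho+rN,\qquad e\ell=hr(q+1)-(h+1).
\end{equation}

Finally, let $\cX=\cY_d/H$ be as in Theorem \ref{main}, and identify $H$ with its image in $\bar B$. Then $\gcd(d,e)=1$, $Q>1$ and $\K(\cX)=\K(\bar\cX)(\phi^{1/d})$. The weights are prime to $d$. So $K$ fixes the unique point over each point of $\Omega$ and is semiregular elsewhere. We also write $\Omega$ for this set of fixed points.

\section{The automorphism groups of $\cT$ and $\cY_d/H$}

\subsection{Criteria for normality}

\begin{lemma}\label{normal}
Let $\cX$ be any curve of genus $g\ge2$ and $p$-rank zero, and let $G=\Aut(\cX)$. Let $K\le G$ be cyclic of order $d\ge3$ prime to $p$. Suppose that $K$ is semiregular outside its set $\Omega$ of fixed points, and that $|\Omega|>2g(\cX/K)+1$. Put $M=\Nor_G(K)$.
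\begin{enumerate}
\item Points of $\Omega$ in the same $G$-orbit lie in the same $M$-orbit.
\item If $P\in\Omega$ and $G_P\not\le M$, then the centralizer $S_0$ of $K$ in $S_P$ is regular on $\Omega\setminus\{P\}$.
\item Suppose that $G_P\le M$ for all $P\in\Omega$ and that $M$ is semiregular outside $\Omega$. Let $M$ have $f$ orbits on $\Omega$, and put $g_M=g(\cX/M)$. If $g_M=0$ or $f>g_M+3$, then $G=M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is the Frattini argument, since the subgroups of order $d$ in $G_P$ are conjugate.

(2) A complement of $S_P$ containing $K$ is cyclic, so $i=[S_P:S_0]>1$. Consider the cover $\cX/S_0K\to\cX/S_PK$ of degree $i$. It is totally and wildly ramified under $P$, with different exponent at least $i$.

Let $R\in\Omega\setminus\{P\}$. Its stabilizer in $S_PK$ is $K$, so $S_PR\cap\Omega=S_0R$. The other points of $S_PR$ have trivial stabilizer in $S_0K$. The corresponding fiber therefore consists of one unramified point and $(i-1)/d$ points of index $d$. In particular $i\ge4$.

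Put $f_0=(|\Omega|-1)/|S_0|$ and $g_0=g(\cX/S_0K)$. There are $f_0$ such fibers, so
$$2g_0-1\ge(i-1)\bigl(f_0(1-1/d)-1\bigr).$$
If $f_0\ge2$, the right side is at least $2f_0-3$, and so $f_0\le g_0+1$. On the other hand $2g_0|S_0|\le2g(\cX/K)<|\Omega|-1$, so $2g_0<f_0$. These inequalities give $f_0<2$. Hence $f_0=1$.

(3) Let $i=[G:M]$, and let $\Delta\ge2f/3$ be the sum of the $\delta_P$ over the $M$-orbits in $\Omega$. By (1), these orbits also contribute $\Delta$ to \eqref{RH} for $G$. Thus $2g_M-2+\Delta\ge i(\Delta-2)$, that is,
$$(i-1)(\Delta-2)\le2g_M.$$
If $g_M=0$, then $\Delta>2$ and $i=1$. In general, for $P\in\Omega$ the group $M$ is semiregular on the $(i-1)|M|/|M_P|$ points of $GP\setminus MP$. Hence $d\mid i-1$. If $i>1$, we obtain $2f-6\le2g_M$.
\end{proof}

Suppose that $\cX/K$ is rational and that a $p$-group centralizing $K$ is regular on $\Omega\setminus\{P\}$. This group acts on $\cX/K$ by translations and preserves the Kummer exponents. So $\cX$ has an equation $z^{|K|}=A(t)$ with $A$ additive. The next lemma treats these curves. For $c\not\equiv1\pmod Q$ it is contained in \cite{St,BMZ}.

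\begin{lemma}\label{additive}
Let $P$ be the pole of $t$ on a curve $z^c=A(t)$ as in Theorem \ref{St}. The group $K=\{z\mapsto\lambda z:\lambda^c=1\}$ fails to be normal in the stabilizer of $P$ if and only if $\bar q=c-1$ is a power of $p$ and $\Lambda(A)$ lies in a scalar multiple of $\F_{\bar q}$. In that case the curve is $\cH_{\bar q}/E$, with $E$ of index $Q$ in the center of a Sylow $p$-subgroup, and its automorphism group is $\Nor_{\PGU(3,\bar q)}(E)/E$.
\end{lemma}
\begin{proof}
The functions regular outside $P$ form the ring $\K[t,z]$, where $t$ and $z$ have pole orders $c$ and $Q$. If $c<Q$, the stabilizer of $P$ preserves $\langle1,t\rangle$, so it normalizes $K$.

Let $c>Q$, and suppose that $\sigma\in S_P$ does not centralize $K$. Then $\sigma^*z=z+\beta$ and $\sigma^*t=t+f(z)$, where
$$A(f(z))=(z+\beta)^c-z^c.$$
Here $\beta\ne0$, as otherwise $f$ is constant and $\sigma$ centralizes $K$. So $\deg f=(c-1)/Q$. Write $c-1=\bar qk$, with $\bar q$ a power of $p$ and $p\nmid k$. Differentiating and comparing degrees gives $\bar q(k-1)<\bar qk/Q$, so $k=1$. Then $f_0(x)=f(\beta x)-f(0)$ satisfies
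$$A(f_0(x))=\beta^c(x^{\bar q}+x),$$
and is therefore additive. By Section \ref{add}, the existence of such an identity is equivalent to the condition on $\Lambda(A)$.

Conversely, given such an identity, $(t,z)=(f_0(x),\beta y)$ identifies the curve with $\cH_{\bar q}/E$, where $E=\ker f_0$. The translations of $y$ then show that $K$ is not normal.

The last claim is clear if $E=1$. If $E\ne1$, then $c>Q+1$. By Theorem \ref{St} every automorphism fixes $P$, so it acts as $y\mapsto\alpha y+\beta$. It permutes the Artin--Schreier classes of the curve over $\K(y)$, which have the form $\lambda y^c$ with $\lambda^{\bar q}=-\lambda$. The class of $\lambda(\alpha y+\beta)^c$ is that of
$$\lambda\alpha^cy^c+\alpha\bigl((\lambda\beta)^{1/\bar q}+\lambda\beta^{\bar q}\bigr)y.$$
Hence $\alpha,\beta\in\F_{\bar q^2}$, and Remark \ref{rem}(1) applies.
\end{proof}

For the curves $\cX$ and $\cT$, call an automorphism $\sigma$ of the quotient by $K$ \emph{admissible} if it permutes $\Omega$ and multiplies all weights by a common unit modulo $d$. We call this unit its \emph{multiplier}. For $\cT$ the set $\Omega$ is $\{0,\infty\}\cup\mu_N$, with weights $j$, $j'$ and $1$. By Kummer theory the elements of $M/K$ are admissible. The converse holds when the quotient is rational.

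\subsection{The automorphism group of $\cT$}

In this subsection we prove Theorem \ref{tri}.

\begin{lemma}
The group $M/K$ is given by the table in Theorem \ref{tri}.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the stabilizer of $\Omega$ in $\PGL(2,\K)$. It is $\mathrm{Sym}_3$ if $N=1$, and $\PGL(2,N+1)$ if $N+1$ is a power of $p$. Otherwise $\Gamma_\infty=\mu_N$ by Lemma \ref{aff}(3), so $\Gamma$ is either dihedral of order $2N$ or transitive.

In the transitive case, $\Omega$ splits into the pairs of fixed points of the stabilizers. The involution $t\mapsto\xi^2/t$ fixes $\xi\in\mu_N$. So $N$ is even, and the pairs are $\{0,\infty\}$ and the $\{\pm\xi\}$. The first pair is harmonic to all the others, so any two pairs are harmonic. This forces $N\in\{2,4\}$. For these values $\Gamma$ is indeed dihedral of order $8$ and $\mathrm{Sym}_4$, respectively.

It remains to select the admissible elements. For $N\ge3$ more than half of the points have weight $1$, so the multiplier is $1$. For $N=2$ another multiplier occurs only when $\{0,\infty\}$ and $\{\pm1\}$ are exchanged and $j\equiv j'\equiv-1$. For $N=1$ we have $d\ge5$. A transposition is then admissible exactly when it exchanges equal weights, and a $3$-cycle exactly when $j^2+j+1\equiv0$. This gives the table.
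\end{proof}

Suppose $G_P\not\le M$ for some $P\in\Omega$. By Lemma \ref{normal}(2), $N+1$ is a power of $p$ and $N+1$ of the weights are equal. So we are in row 1 or 2, and $\cT$ is the curve $v^d=t^{N+1}-t$. By Lemma \ref{additive} this happens exactly in case (i), and that lemma gives the stated group. From now on we assume $G_P\le M$ for all $P\in\Omega$.

\begin{lemma}
Outside row {\rm6}, we have $G=M$ except in case {\rm(ii)}.
\end{lemma}
\begin{proof}
Row 1 follows from Theorem \ref{St}. In row 3 the genus is $4$ and $(dt/v^2)=6P_\infty$. So the trigonal pencil is unique, and $K$ is normal.

In row 4 we may take $j=-1$, and then $(t+1/t)^2=v^{2d}+4$. The reduced automorphism group of this hyperelliptic curve is transitive on the $2d$ branch points and contains a dihedral group of order $4d\geq12$. By Dickson's classification, it either equals that dihedral group or is $\mathrm{PSL}(2,\bar q)$ or $\PGL(2,\bar q)$ with $2d\le\bar q+1$. The orbits of the latter groups have at least $\bar q+1$ points, so $2d=\bar q+1$. Conversely, $\mu_{\bar q+1}$ has stabilizer $\PGL(2,\bar q)$. This gives (ii).

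In row 7, in row 5 with $p=2$, and in row 2 with $p\mid N+1$, the group $M$ is semiregular outside $\Omega$. Here Lemma \ref{normal}(3) applies.

In the remaining cases $p\nmid|M|$. The group $M$ has two orbits on $\Omega$ and one further short orbit, which contributes $1/2$ to \eqref{RH}. By Lemma \ref{normal}(1), the two orbits in $\Omega$ make the same contribution for $G$ as for $M$, and it is less than $2$. So $G$ has another short orbit, contributing at least $1/2$. Hence $|G|\le|M|$.
\end{proof}

\begin{lemma}
In row {\rm6}, we have $G=M$ except in cases {\rm(iii)} and {\rm(iv)}.
\end{lemma}
\begin{proof}
Here $2g=d-1$. If $d=7$, then $\cT$ is the Klein quartic. Its group is $\mathrm{PSL}(2,7)$ for $p\ne3$, and it is $\cH_3$ for $p=3$; see \cite{El}.

The curve $\cH_{\bar q}$ has the model $x^{\bar q}y+y^{\bar q}+x=0$. With $t=-y^{\bar q}/x$ this becomes $y^{\bar q^2-\bar q+1}=\pm t^{\bar q-1}(t-1)$. For $\bar q\ge3$, the cyclic subgroups of order $\bar q^2-\bar q+1$ in $\PGU(3,\bar q)$ are conjugate. So $\cT$ is Hermitian exactly in case (iii).

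Now let $d\neq7$, so that $d\ge13$, and suppose $G\ne M$. We show that $\cT$ is Hermitian. The orbit $G\Omega$ has $|G|/d=3+kd$ points, with $k\ge1$. By \eqref{RH} the other short orbits contribute $1+(k+1)/(kd+3)$, which lies strictly between $1$ and $7/6$. So there is exactly one other short orbit $\mathcal O$, and it is wild.

Take $R\in\mathcal O$, and put $s=|S_R|$, $c=|C_R|$ and $J=J_R$. Since $K$ is semiregular on $\mathcal O$, we can write $|\mathcal O|=da$. Then $asc=kd+3$ and $a(J-1)=k+1$. So
$$\lambda:=d(J-1)-sc\quad\text{satisfies}\quad a\lambda=d-3.$$

Suppose $g(\cT/S_R)\ge1$. Then $2s\le d-1$ by \eqref{RHp}. As $c\le J$, we get $d(J-2)+3\le sc\le J(d-1)/2$. So $J\in\{2,3\}$, and $sc\le J(J+1)$. If $J=3$, this contradicts $sc\ge d+3$. If $J=2$, then $a\ge2$, and it contradicts $sc=d-\lambda\ge(d+3)/2$.

Hence $\cT/S_R$ is rational, and $J-1=d-3+s$. It follows that
$$sc=d(d-3)+sd-\lambda>|\mathcal O|.$$
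The only short orbits of $G_R$ have sizes $1$ and $s$, so $da=s+1$. Substituting gives $c=d+\lambda>2g$.

The group $C_R$ fixes $R$ and a second point. Its Hurwitz formula is $2g=2c\,g(\cT/C_R)+\sum(c-c/c_i)$, summed over its other short orbits, with stabilizers of orders $c_i$. So $\cT/C_R$ is rational, and there is exactly one such orbit, of length $\lambda+1$. Its stabilizer $K'$ has a set $\Omega'\subseteq\mathcal O$ of $\lambda+3$ fixed points and is semiregular elsewhere. The curve $\cT/K'$ is rational, being a tame cover of $\cT/C_R$ with two branch points.

Since $S_R$ is regular on $\mathcal O\setminus\{R\}$, the centralizer of $K'$ in $S_R$ is regular on $\Omega'\setminus\{R\}$. This centralizer is a proper subgroup. Indeed, $s=\lambda+2$ would give $a=1$, and then $\lambda+1=d-2$ would divide $c=2d-3$. So Lemma \ref{additive} applies to $K'$ and gives $\cT\cong\cH_{\bar q}/E$. As $G$ moves $R$, we have $E=1$.
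\end{proof}

This proves Theorem \ref{tri}.

\subsection{The admissible automorphisms of $\cH_q/H$}

We return to $\cX=\cY_d/H$. Throughout this subsection we assume that $H\ne1$, that (c) does not hold, and that $A$ is not a binomial if $r=1$. Our goal is the following statement.

\begin{proposition}\label{adm}
Every admissible automorphism of $\bar\cX$ is induced by an element of $\Nor_{\PGU(3,q)}(H)$.
\end{proposition}

\begin{lemma}\label{lift}
An automorphism $\sigma$ of $\bar\cX$ that preserves the divisor of $\phi$ is induced by an element of $\Nor_{\bar B}(H)$.
\end{lemma}
\begin{proof}
Extend $\sigma^*$ to an algebraic closure. Then $\sigma^*\zeta=\alpha\zeta$ with $\alpha\in\K^*$. So $\sigma^*$ preserves $\K(\bar\cX)(\zeta)=\K(\cH_q)^U$. It also preserves the largest abelian subextension of this field over $\K(\zeta)$, which is $\K(\cH_q)^{UZ}=\K(\eta)$. Hence $\alpha\Lambda=\Lambda$, and so $\alpha\in\F_{q^2}$. It follows that $\sigma^*y-\alpha y\in\F_{q^2}$. Now apply Remark \ref{rem}(1).
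\end{proof}

For a nonconstant function $\Theta$ on $\bar\cX$, let $s$ be the number of its distinct zeros and poles. Let $b$ be the largest power of $p$ such that $\Theta$ is a $b$-th power. The next lemma adapts the argument of the Mason--Stothers theorem \cite{Ma}.

\begin{lemma}\label{abc}
Suppose that $\Theta$ is nonconstant and has one of two forms: $\sigma^*\phi/\phi$ with $\sigma(P_\infty)=P_\infty$, or $\varepsilon/\Psi$ with $v_{P_\infty}(\varepsilon-1)\ge rN$. If $b<Q$, then
$$r(Q/b-1)\le e(2\bar g-1+s).$$
\end{lemma}
\begin{proof}
Put $\gamma=r(Q-b)/e$. In the completion at $P_\infty$, consider the group of products $f^{pb}\varepsilon_1$ with $f\neq0$ and $v(\varepsilon_1-1)\ge\gamma$. It is stable under the automorphisms fixing $P_\infty$, and it contains $t^Q$. It also contains
$$\Psi=1+\sum_{p^i<Q}a_it^{-(Q-p^i)/e},$$
since the terms with $p^i>b$ are $pb$-th powers and the others have valuation at least $\gamma$. So it contains $\Theta$.

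Write $\Theta=\theta^b$. Then $d\theta/\theta$ is nonzero and vanishes at $P_\infty$ to order at least $\gamma/b-1$. It has at most $s$ poles, all simple. Thus $\gamma/b-1\le2\bar g-2+s$.
\end{proof}

\begin{lemma}\label{stab}
An admissible $\sigma$ fixing $P_\infty$ is induced by an element of $\Nor_{\bar B}(H)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lift} it suffices to show that $\Theta=\sigma^*\phi/\phi$ is constant. This is clear if $e=1$. If $e>1$ and $r=1$, it follows from Lemma \ref{aff}(1).

Let $r>1$, and suppose $\Theta$ is not constant. The multiplier is $1$. The nonzero valuations $w(\sigma P)-w(P)$ of $\Theta$ are therefore divisible by $bd$. They lie among $\pm(e-1)$, $\pm(e_2-1)$ and $\pm e_2(e_1-1)$. So $bd\mid c-1$ for some divisor $c>1$ of $q^2-1$. Since $d\nmid q$, Remark \ref{rem}(2) gives $b<q$. Lemma \ref{abc} becomes
$$r(Q/b-1)\le(r-1)(h+1-e_1)+e(s-1).$$
Note that $e\le e\rho=e_1(r-1)$.

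If $s\le2$, the right side is at most $(r-1)(h+1)$. This contradicts $Q/b\ge ph\ge h+2$.

If $s>2$, some zero or pole differs from $P_0$ and $\sigma^{-1}P_0$. Then $e_1>1$ and $bd\mid e_1-1$. As $d\nmid h$, we get $e_1\le(h+1)/2$, so $b<h/6$ and $Q/b>6h$. But $s\le2\rho+2$, so the right side is at most $(r-1)(h+1+2e_1)\le2(r-1)(h+1)$. This is again a contradiction.
\end{proof}

Now let $\sigma$ be admissible with $R=\sigma^{-1}(P_\infty)\ne P_\infty$. Put $\Omega'=\Omega\setminus\{P_\infty,R\}$ and $u=\sigma^*\omega/\omega$. By \eqref{omega},
\begin{equation}\label{u}
(u)=\ell(R-P_\infty),\qquad u(P)=w(\sigma P)/w(P)\in\F_p^*\quad\text{for }P\in\Omega'.
\end{equation}
For $r>1$ we apply Lemma \ref{abc} to $\Theta=(1-1/u)/\Psi$, whose divisor is
\begin{equation}\label{Th}
(\Theta)=(u-1)_0-\ell R-\Omega_2+N(P_0+e_2\Omega_1).
\end{equation}
This function has a pole at $R$, and
\begin{equation}\label{cong}
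e\,v_R(\Theta)\equiv-e\ell-w(R)\pmod Q.
\end{equation}

\begin{lemma}\label{pos}
If $\bar g\ge1$, then $U=1$, $w(R)=1$, and $\sigma$ has multiplier $1$.
\end{lemma}
\begin{proof}
By \eqref{genus}, $\nu\ge2$ and $rN>\nu\rho\ge\rho+2\ge3$. So $\Omega_2$ contains more than half of $\Omega$, and the multiplier is $1$.

Let $k\ge2$ be the order of the divisor class of $R-P_\infty$. It divides $\ell$ by \eqref{u}. It divides $q+1$, as one sees by pushing forward the divisor of a tangent line of $\cH_q$. By \eqref{ell} it also divides $h+1$.

\emph{Step 1: $\ell$ divides $k(q^2-1)$.} Let $\beta$ be the number of points of $\Omega_2$ at which $u\ne1$. Then $\beta\le\rho+2\le\nu\rho$. We claim that
\begin{equation}\label{beta}
rN>\nu\rho+2\beta\qquad\text{unless }(q,h)=(3,1).
\end{equation}
If $(q-3)h\ge4$, then $rN>3\nu\rho$, which suffices. Five pairs $(q,h)$ remain.
\begin{itemize}
\item The pair $(2,2)$ forces $H=1$, and $(4,2)$ contradicts $k\ge2$.
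\item For $(3,3)$ we have $e=2$, $rN=12$ and $\nu\rho=4$. The weights $1$ and $2$ differ modulo $d$, so $\beta\le1$.
\item For $(5,1)$ we have $e=1$, $rN=20$, $\nu\rho=8$ and $\beta\le1$.
\item For $(3,1)$ we have $e=1$ and $\ell=10$, and $u=1$ at all $8$ points of $\Omega'$.
\end{itemize}
In every case, $u=1$ at more than $\ell/2$ points of $\Omega$. These points are $\F_{q^2}$-rational. Normalizing at one of them, write $u=f^{\ell/k}$, with $f$ of degree $k$ defined over $\F_{q^2}$. Then $u=1$ at no more than $k\gcd(\ell/k,q^2-1)$ rational points. Hence $\ell/k$ divides $q^2-1$.

\emph{Step 2: $h>1$, and $h=q$ implies $r=q$.} Suppose $h=1$. Then $p$ is odd, $k=2$, $e_1=1$, and $e$ is an odd divisor of $r-1$. Since $\gcd(\ell,q+1)\le2$, Step 1 gives $\ell\mid4(q-1)$. So $e\ell=r(q+1)-2$ divides $2(r-1)(q-1)$. By size the two numbers are equal, which is impossible modulo $p$.

Suppose $h=q$. Then $e\ell=(q+1)(qr-1)$, so every prime factor of $qr-1$ divides $q^2-1$. For $1<r<q$ this contradicts Zsigmondy's theorem, unless $qr=64$. In that case $q\in\{16,32\}$, and the prime $7$ gives the contradiction.

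\emph{Step 3: an inequality for $b$.} Subtract from $(u-1)_0$ the $rN-\beta$ points of $\Omega_2$ at which $u=1$. This leaves an effective divisor $D$ of degree $\nu\rho+\beta$. By \eqref{Th}, $s\le\rho+1+\nu\rho+2\beta$.

The differential $d\Theta/\Theta=d\log(1-1/u)-\omega/e$ vanishes at $P_\infty$ to order at least $\ell-1$. If $b=1$ it is nonzero, so $\ell\le2\bar g-1+s\le2\nu\rho+2\beta$. This contradicts \eqref{beta}. Hence $b>1$.

So $\Theta$ has no simple pole, and $\beta\le1$. Outside $\{P_0\}\cup\Omega_1$, the multiplicities of $D$ are divisible by $b$. Therefore $s\le\rho+2+(\nu\rho+1)/b$. If $b<Q$, Lemma \ref{abc} yields
\begin{equation}\label{key}
r(Q-b)\le(b+1)\,e(\nu\rho+1)\le\tfrac43(b+1)(h+1)(r-1).
\end{equation}

\emph{Step 4: conclusion.} Suppose $1<h<q$. If $b\ge ph$, then \eqref{ell} and \eqref{cong} give $w(R)\equiv h+1\pmod{ph}$. Since $w(R)\mid e\mid h^2-1$, Remark \ref{rem}(2) gives $h+1\mid e$. This contradicts $\nu\ge2$. So $b\le h$, and \eqref{key} gives $3h(q-1)<4(h+1)^2$. Now $q\ne2h$, because $k\ge2$. So either $h\ge3$ and $q\ge3h$, or $h=2$ and $q\ge8$. The inequality fails in both cases.

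Thus $h=r=q$, that is, $U=1$. Suppose $b<q$. Then $2\le b\le q/2$, and $q=4$ or $q\ge8$. For $q\ge8$ this contradicts \eqref{key}. For $q=4$ we have $b=2$, $e=3$ and $\nu\rho=5$, and the first inequality in \eqref{key} reads $56\le54$.

So $q\mid b$, and \eqref{cong} gives $w(R)\equiv1\pmod q$. As $q+1\nmid e$, Remark \ref{rem}(2) gives $w(R)=1$.
\end{proof}

If $\bar g=0$, write $u=f^\ell$, where $f$ is a coordinate with divisor $R-P_\infty$.

\begin{lemma}\label{zero}
Let $\bar g=0$, and suppose that $u=1$ on $\Omega'\setminus\{P_0,\sigma^{-1}P_0\}$. If $p=2$, or $e=1$, or $u=1$ at three points of $\Omega_2$, then $f(\Omega')=\mu_\ell$.
\end{lemma}
\begin{proof}
Since $|\Omega'|=\ell$, it suffices to show that $u=1$ on $\Omega'$. In the first two cases this follows from \eqref{u}. In the third, the function $(\sigma^*\omega-\omega)/(df/f)$ has degree at most $2$. It takes the value $\ell e$ at each point of $\Omega_2$ where $u=1$. So it is constant, and $\sigma^*\omega-\omega$ has no pole on $\Omega'$.
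\end{proof}

\begin{lemma}\label{rat}
If $\bar g=0$, then again $U=1$, $w(R)=1$, and $\sigma$ has multiplier $1$.
\end{lemma}
\begin{proof}
\emph{Step 1: $r>1$.} Suppose $r=1$. As $A$ is not a binomial, Lemmas \ref{zero} and \ref{aff}(2) force $p$ odd, $e>1$ and $N\le4$. The exponents of $A$ are powers of $\kappa=|\F_p(\mu_e)|$, so $N\ge(\kappa^2-1)/e\ge\kappa+1$. Hence $p=3$, $e=2$ and $N=4$. Moreover, both $R$ and $\sigma^{-1}P_0$ lie in $\Omega_2$.

Let $a=f(P_0)$ and $a'=f(\sigma^{-1}P_0)$, and let $c,c'$ be the values of $f$ at the other two points of $\Omega'$. By \eqref{u}, $a^4=a'^4=-1$ and $c^4=c'^4=1$. The residue theorem for $f^i\omega$ gives $a^i-a'^i=c^i+c'^i$ for $i=1,2$. For $i=2$ the left side lies in $\sqrt{-1}\,\F_3$ and the right side in $\F_3$, so both vanish. Thus $a'=-a=2a$ and $c+c'=2a$. So $\Omega_2$ is symmetric about $P_0$, and $\tilde A=t^4+a_1t+a_0$ is even. Then $A$ is a binomial, a contradiction.

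\emph{Step 2: three small cases.} Now $e_1=h+1$ divides $q+1$. So $h=1$, or $q$ is an odd power of $h$.

If $(q,h,e)=(3,1,2)$, then $\ell=5$ and $u$ is injective on the five $\F_9$-rational points of $\Omega'$. This contradicts \eqref{u}.

If $(q,h,e)=(2,2,3)$, the weights are $-8,1,1,3,3$, and $3\nmid d$. If $(q,h,e)=(3,3,8)$, the weights are $-27,1,2,8,8,8$. Here every prime factor of $d$ is $1$ modulo $3$, because $-3\equiv3^{n+1}$ is a square modulo $d$. Since (c) is excluded, in both cases distinct weights stay distinct modulo $d$. So $\sigma$ fixes $P_\infty$, a contradiction.

\emph{Step 3: $h=q$.} In all other cases $rN>\rho+2$, and $rN\ge5$ if $p$ is odd. This is clear for $N\ge2$. For $N=1$ we have $(h+1)e_2=qh-1$, so $(h,e_2)$ is $(q,q-1)$ or $(1,(q-1)/2)$. Then $r=q\ge4$, and $\rho$ is $1$ or $2$ respectively, with $q\geq5$ in the second case.

So the multiplier is $1$. Since $e-e_2=he_2$ is a unit modulo $d$, Lemma \ref{zero} applies. Now \eqref{Th} becomes
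$$(\Theta)=(N+1)P_0+\frac{h(q+1)}{h+1}\,\Omega_1-(\ell+1)R.$$

If $\Omega_1\ne\{R\}$, then $b\le h$. Lemma \ref{abc} gives $r(q-1)\le e(\rho+1)\le2(h+1)(r-1)$. So $h=q$ or $(q,h)=(3,1)$, and the latter was excluded in Step 2.

If $\Omega_1=\{R\}$, then $s=2$. Here $b<q$ would give $r(ph-1)\le e\le(h+1)(r-1)$, which is false. So $q$ divides $e(N+1)=Q+e-1$. By Remark \ref{rem}(2), $e=q+1$, and again $h=q$.

\emph{Step 4: conclusion.} Now $U\le Z$. Put $\xi=\prod_{c\in U}(x-c)$, and write $x^{q^2}-x=A_1(\xi)$, with $A_1$ additive of degree $qr$. Then $\xi^{e_2}$ is a coordinate on $\bar\cX$, and $\Omega\setminus\{P_\infty\}$ is the image of the roots of $A_1$. Since $f(\Omega')=\mu_\ell$, Lemma \ref{aff}(2) shows that $A_1$ is a binomial. Its roots lie in $\F_{q^2}$, so $\F_{qr}\subseteq\F_{q^2}$. Hence $r=q$ and $U=1$.

In the coordinate $x^{e_2}$ we now have $\Omega=\{0,\infty\}\cup\mu_\ell$, with $\ell=(q^2-1)/e_2$. Suppose $w(R)\ne1$. Lemma \ref{aff}(3), applied to a rotation about $R$, shows that $\ell+1$ is a power of $p$. As $q+1\mid\ell$, this forces $e_2=1$. Then $w(P_\infty)\equiv w(R)=q+1\not\equiv1\pmod d$. So $\sigma$ permutes the $q\ge3$ points with $x^q+x=0$. It therefore preserves the $\F_q$-subline through them, whose remaining point is $P_\infty$. This is a contradiction.
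\end{proof}

\begin{proof}[Proof of Proposition \ref{adm}]
By Lemma \ref{stab} we may assume that $\sigma$ moves $P_\infty$. By Lemmas \ref{pos} and \ref{rat}, $H=T$, the point $R$ lies under a rational point $\tilde R$ fixed by $T$, and $w(P_\infty)\equiv1\pmod d$. By the Frattini argument, some $\tau\in\Nor_{\PGU(3,q)}(T)$ maps $P_\infty$ to $\tilde R$. The induced automorphism $\bar\tau$ preserves $\Omega$ and the ramification indices of $\cH_q\to\bar\cX$. Hence it preserves the weights modulo $d$. Now apply Lemma \ref{stab} to $\sigma\bar\tau$.
\end{proof}

\subsection{The automorphism group of $\cY_d/H$}

Let $G=\Aut(\cX)$ and $M=\Nor_G(K)$. Since $d>2$ divides $q^n+1$ with $n$ odd, it divides no number $q^{2k}+1$.

\begin{proposition}\label{std}
Under the assumptions of Proposition \ref{adm}, if {\rm(b)} does not hold, then $G=\Nor_{\Aut(\cY_d)}(H)/H$.
\end{proposition}
\begin{proof}
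By Proposition \ref{adm}, $M/K=L/H$ for some $L\le\Nor_{\PGU(3,q)}(H)$. We have $\K(\cY_d)=\K(\cX)\otimes_{\K(\bar\cX)}\K(\cH_q)$. So every element of $M$ lifts to an automorphism of $\cY_d$ normalizing $H$. It remains to prove $G=M$, for which we check the hypotheses of Lemma \ref{normal}(3).

Suppose first that $L\le\bar B$. Then $M$ is semiregular outside $\Omega$. If $g_M\ge1$, apply Section \ref{quot} to $L$ in place of $H$. With the invariants of $L$, \eqref{genus} gives $f=2+\rho+rN>3+2g_M$.

Suppose next that $L\not\le\bar B$. Then $H=T$ and $L$ contains $C/K$, so $g_M=0$. Also, $L$ preserves the line $y=0$, which is spanned by the fixed points of $T$ on $\cH_q$. A nontrivial element of $\PGU(3,q)$ fixing a nonrational point of $\cH_q$ lies in a Singer group and preserves no $\F_{q^2}$-line. So $M$ is again semiregular outside $\Omega$.

Finally, suppose that $G_P\not\le M$ for some $P\in\Omega$. By Lemma \ref{normal}(2), a $p$-subgroup $S_0$ of $M$ is regular on $\Omega\setminus\{P\}$. The group $M$ preserves the ramification indices of $\cH_q\to\bar\cX$. They are multiples of $e$ over $P_\infty$ and $P_0$, and equal $1$ over $\Omega_2$, where $|\Omega_2|\ge2$. So $e=1$ and $H=U\neq1$. Then $M=\Nor_B(U)/U$ and $P=P_\infty$. From $|S_0|=[S:U]$ we see that $U$ is normal in $S$.

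If $r=1$, Lemma \ref{additive} gives (b), which is excluded. Let $r>1$. Since $[\alpha,S]=Z$ for every $\alpha\in S\setminus Z$, we have $U<Z$, and $S_0=S/U$ has center $Z/U$. We now use an argument from \cite{MTZ}. The curves $\cX/S_0$ and $\cX/S_P$ are rational, so \eqref{RHp} gives $\iota=1$ on $S_P\setminus S_0$. On $S_0\setminus\{1\}$ we have $\iota\ge d$. Thus $S_0$ is a ramification group of $G_P$, and $Z/U$ is normal in $G_P$.

The quotient of $\cX$ by $Z/U$ is $z^d=y^{q^2}-y$. As $d-1$ is not a power of $q^2$, Lemma \ref{additive} shows that $K\times Z/U$ is normal in $G_P$. Hence so is $K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There is nothing to prove for $H=1$. In view of Proposition \ref{std}, three cases remain.

In case (b), the curve is $z^d=A(\eta)$, and Lemma \ref{additive} gives its group. There $K$ is not normal, whereas it is normal in the normalizer quotient by Theorem \ref{Y}.

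In case (c), $\Omega$ is $\mathbb P^1(\F_4)$ or $\{0,\infty\}\cup\mu_4$. The weights listed in the proof of Lemma \ref{rat} identify $\cX$ with $v^{11}=t^4(t^3-1)$ or $v^7=t(t^4-1)$. Rows 5 and 7 of Theorem \ref{tri} give the stated groups, all multipliers being $1$. Both groups move a point of $\Omega_2$ to $P_\infty$, which no automorphism induced from $\cY_d$ does.

Lastly, let $r=1$ and let $A$ be a binomial. After scaling $t$, the function $\phi$ is a constant multiple of $t(t^N-1)^e$. So $\cX\cong\cT$, with $je\equiv1$ and $j'\equiv-jQ$. The normalizer quotient has order $dN$ if $e>1$, and $dQ(Q-1)$ if $e=1$. The conditions $j\equiv j'$, $j\equiv1$ and $j'\equiv1$ say that $d$ divides $Q+1$, $e-1$ and $Q+e$, respectively. For $N=1$, the condition $j^2+j+1\equiv0$ says that $d\mid Q^2-Q+1$. By Theorem \ref{tri}, $G$ is therefore larger than the normalizer quotient exactly in cases (a) and (b).
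\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \cite[Section 3.2]{MTZ}, $\cX_{a,b,n,s}=\cY_d/E$ with $d=m/s$. Here $e=1$ and $\Lambda=\F_{q^2}$. Since $d$ divides no $q^{2k}+1$, none of (a), (b), (c) holds. The normalizer of $E$ is generated by $S$ and the elements of $C$ with $\lambda^{d(q+1)}\in\F_{p^b}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABB} N. Anbar, A. Bassa and P. Beelen, \emph{A complete characterization of Galois subfields of the generalized Giulietti--Korchm\'aros function field}, Finite Fields Appl. 48 (2017), 318--330.
\bibitem{AS} N. Arakelian and P. Speziali, \emph{Algebraic curves with automorphism groups of large prime order}, arXiv:2007.01338.
\bibitem{BBTZ} D. Bartoli, H. Borges, M. Timpanella and G. Zini, \emph{Maximal curves with trivial automorphism group}, arXiv:2610.35788.
\bibitem{BDMZ} P. Beelen, T. Drue, M. Montanucci and G. Zini, \emph{Non-isomorphic subfields of the BM and GGS maximal function fields}, arXiv:2506.20210.
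\bibitem{BMNQ} P. Beelen, M. Montanucci, J. Niemann and L. Quoos, \emph{A family of non-isomorphic maximal function fields}, Math. Z. (2025).
\bibitem{BMZ} M. Bonini, M. Montanucci and G. Zini, \emph{On plane curves given by separated polynomials and their automorphisms}, Adv. Geom. 20 (2020), 61--70.
\bibitem{El} N. D. Elkies, \emph{The Klein quartic in number theory}, in: The Eightfold Way, MSRI Publ. 35, Cambridge Univ. Press, 1999, 51--101.
\bibitem{GGS} A. Garcia, C. G\"uneri and H. Stichtenoth, \emph{A generalization of the Giulietti--Korchm\'aros maximal curve}, Adv. Geom. 10 (2010), 427--434.
\bibitem{GSX} A. Garcia, H. Stichtenoth and C. Xing, \emph{On subfields of the Hermitian function field}, Compositio Math. 120 (2000), 137--170.
\bibitem{GK} M. Giulietti and G. Korchm\'aros, \emph{A new family of maximal curves over a finite field}, Math. Ann. 343 (2009), 229--245.
\bibitem{GOS} C. G\"uneri, M. \"Ozdemir and H. Stichtenoth, \emph{The automorphism group of the generalized Giulietti--Korchm\'aros function field}, Adv. Geom. 13 (2013), 369--380.
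\bibitem{GMP} R. Guralnick, B. Malmskog and R. Pries, \emph{The automorphism groups of a family of maximal curves}, J. Algebra 361 (2012).
\bibitem{HKT} J. W. P. Hirschfeld, G. Korchm\'aros and F. Torres, \emph{Algebraic Curves over a Finite Field}, Princeton Univ. Press, 2008.
\bibitem{Ma} R. C. Mason, \emph{Diophantine Equations over Function Fields}, Cambridge Univ. Press, 1984.
\bibitem{MTZ} M. Montanucci, G. Tizziotti and G. Zini, \emph{On the automorphism group of a family of maximal curves not covered by the Hermitian curve}, Finite Fields Appl. (2024); arXiv:2301.07423.
\bibitem{Se} J.-P. Serre, \emph{Local Fields}, Springer, 1979.
\bibitem{St} H. Stichtenoth, \emph{\"Uber die Automorphismengruppe eines algebraischen Funktionenk\"orpers von Primzahlcharakteristik. II}, Arch. Math. 24 (1973), 615--631.
\bibitem{TTT} S. Tafazolian, A. Teher\'an-Herrera and F. Torres, \emph{Further examples of maximal curves which cannot be covered by the Hermitian curve}, J. Pure Appl. Algebra 220 (2016), 1122--1132.
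\end{thebibliography}
\end{document}
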